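\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{3SUM in Preprocessed Universes without Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kasliwal, Polak, and Sharma (SOSA 2025) proved that, after quadratic-time preprocessing of three sets of $n$ integers, 3SUM on any subsets of them can be solved in time $O(n^{1.5}\log n)$. Their proof rests on two outside results, FFT and the prime number theorem. We give a proof that rests on FFT alone. It keeps their plan of counting hashed solutions and subtracting a stored list of errors, but it hashes by multiplying with a random number and rounding down. The analysis of this hash function takes a few lines, and the query time drops to $O(n^{1.5}\sqrt{\log n})$.

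The same function handles the variant in which the third set is unknown during preprocessing. For the deterministic form of that variant, we choose the hash function by an averaging argument over digits. This removes the distinction between heavy and light sums, and lowers the query time from $O(n^{1.5}\log^3 n)$ to $O(n^{1.5}\log n)$.
\end{abstract}

\section{Introduction}

The 3SUM problem asks whether three given sets $A,B,C$, each of $n$ integers, contain elements $a\in A$, $b\in B$, $c\in C$ with $a+b=c$. Quadratic time was long believed to be essentially optimal. Alman and Vassilevska Williams~\cite{AV26} recently disproved this (see also~\cite{CIMY26}), though the known exponents remain close to $2$.

Much faster algorithms exist for \emph{3SUM in preprocessed universes}, a problem raised by Bansal and Williams~\cite{BW12}. Here $A,B,C$ are available in advance, and each query is a 3SUM instance formed by subsets $A'\subseteq A$, $B'\subseteq B$, $C'\subseteq C$. With near-quadratic preprocessing, Chan and Lewenstein~\cite{CL15} reached query time $\Ot(n^{13/7})$, and Chan, Vassilevska Williams, and Xu~\cite{CVX23} reached $\Ot(n^{11/6})$. Both used ideas from additive combinatorics.

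Kasliwal, Polak, and Sharma~\cite{KPS25} then obtained query time $O(n^{1.5}\log n)$, with the simplest proof that we know of. They count the solutions modulo a random prime using the Fast Fourier Transform (FFT), and subtract the spurious ones, which are listed in advance. To show that the list is short, they bound the number of large prime divisors of $a+b-c$ and compare it with the number of available primes, given by the prime number theorem.

\subsection{Our results}

We prove the main theorem of~\cite{KPS25} (Theorem~3.1 there), with slightly better bounds, without using any fact about the distribution of primes. Here is the idea. The complete proof consists of Sections~\ref{sec:tools} and~\ref{sec:known}.

\paragraph{The algorithm.}
Let $m$ be about $n^{1.5}$, take a uniformly random $\theta\in[0,m)$, and put $h(x)=\lfloor\theta x\rfloor\bmod m$. Assign each pair $(a,b)$ to the bucket $h(a)+h(b)$ modulo $m$. Rounding loses at most one carry, so all pairs with sum $c$ land in bucket $h(c)$ or $h(c)-1$. Any other pair lands there with probability at most $4/m$, because $\theta(c-a-b)$ is uniform modulo $m$. We record these $O(n^3/m)$ accidents during preprocessing. A query finds the number of pairs of $A'\times B'$ in every bucket by one convolution. For each $c$, it adds up two buckets and takes away the accidents.

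\medskip
The count-and-subtract plan is that of~\cite{KPS25}, and it appears earlier in the co-nondeterministic 3SUM algorithm of Carmosino et al.~\cite{CGIMPS16}. The hash function, in its discrete form, is the multiply-shift function of~\cite{Die96,DHKP97}. Our observation is that the plan does not need an exactly additive hash function, and exact additivity is the only thing that primes provide. At the price of reading two buckets rather than one, we dispense with the prime number theorem (or a Chebyshev-type substitute), the count of prime divisors, and the sampling of a prime. In their place we use the fact that every divisor of a power of two is a power of two.

\paragraph{Unknown $C$.}
A second theorem of~\cite{KPS25} allows $C'$ to be arbitrary, with only $A$ and $B$ preprocessed. In Section~\ref{sec:unknown} we obtain it by storing the buckets themselves, each sorted by sum.

\paragraph{Deterministic algorithms.}
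The third and most involved theorem of~\cite{KPS25} derandomizes the second. Following Fischer, Kaliciak, and Polak~\cite{FKP24}, its proof tries candidate primes one by one and rehashes the possible targets for each. This is too slow for all of $A+B$, so sums are divided into heavy and light ones, with a separate query procedure for each kind. In Section~\ref{sec:det} we fix one multiplier per digit, and a single histogram lets us evaluate all its candidate values. We can therefore treat all sums alike. Table~\ref{tab:results} lists the bounds.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llllcc@{}}
\toprule
Source & Preprocessing & Query & Space & Unknown $C$ & Deterministic\\
\midrule
\cite{KPS25} & $O(n^2)$ & $O(n^{1.5}\log n)$ & $O(n^{1.5}\log n)$ & no & no\\
\textbf{Theorem~\ref{thm:known}} & $O(n^2)$ & $O(n^{1.5}\sqrt{\log n})$ & $O(n^{1.5}\sqrt{\log n})$ & no & no\\
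\midrule
\cite{KPS25} & $O(n^2)$ & $O(n^{1.5}\log n)$ & $O(n^2)$ & yes & no\\
\textbf{Theorem~\ref{thm:unknown}} & $O(n^2)$ & $O(n^{1.5}\sqrt{\log n})$ & $O(n^2)$ & yes & no\\
\midrule
\cite{KPS25} & $O(n^2\log n)$ & $O(n^{1.5}\log^3 n)$ & $O(n^2\log n)$ & yes & yes\\
\textbf{Theorem~\ref{thm:det}} & $O(n^2\log n)$ & $O(n^{1.5}\log n)$ & $O(n^2\log n)$ & yes & yes\\
\bottomrule
\end{tabular}
\caption{The three theorems of~\cite{KPS25} and their counterparts in this paper.}
\label{tab:results}
\end{table}

\paragraph{Model of computation and input range.}
As in~\cite{KPS25}, the machine is a word RAM with words of $O(\log n)$ bits, and the preprocessed numbers are nonnegative and polynomially bounded. Stored elements carry their ranks in the sorted input sets. Every query starts by turning its subsets into bit arrays indexed by rank, in time $O(n\log n)$, after which membership tests take constant time.

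\subsection{Other related work}

Almost additive hash functions have a long history in 3SUM algorithms and reductions~\cite{BDP08,Pat10,KPP16}. In sparse convolution, too, they have been used to save logarithmic factors and to avoid primes~\cite{BFN21,BFN22}.

For unknown $C$, Kirkpatrick et al.~\cite{KKMV26} and Carmel, Kosoburd, and Krauthgamer~\cite{CKK26} obtain subquadratic space in exchange for slower queries. Both build on the random-prime scheme of~\cite{KPS25}.

\paragraph{Reals.}
Fischer and Schmidt~\cite{FS26} reduce the problem for real inputs to the problem for integers, and then call the algorithm of~\cite{KPS25} as a black box. For integers, they also use~\cite{AV26} to make the preprocessing slightly subquadratic.

\section{Preliminaries}

\subsection{Notation}

We write $[N]$ for $\{0,\dots,N-1\}$, $\Z_m$ for the integers modulo $m$, and $A+B$ for the set of all sums $a+b$ with $a\in A$, $b\in B$. Arithmetic on hash values takes place in $\Z_m$. Logarithms are binary, $\Ot$ hides polylogarithmic factors, and $n\geqslant 2$.

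\subsection{Tools}\label{sec:tools}

The following textbook fact is the only result that we use without proof.

\begin{lemma}[FFT~\cite{CT65}]\label{lem:fft}
Let $G$ be $\Z_m$ or $\Z_m\times\Z_r$, where $m,r\leqslant n^{O(1)}$ are powers of two. For arrays $f,g\colon G\to[n^{O(1)}]$, all entries of the convolution $(f*g)(i)=\sum_{j\in G}f(j)\,g(i-j)$ can be computed in time $O(|G|\log|G|)$.
\end{lemma}

The two-dimensional case is needed only in Section~\ref{sec:det}. Next we discretize the multiplier $\theta$ as $s/q$. For powers of two $q$ and $m$, and for $s\in[qm]$, define $h_s\colon\Z\to\Z_m$ by
\[
h_s(x):=\lfloor sx/q\rfloor\bmod m .
\]

\begin{lemma}[Multiply-shift hashing, cf.~\cite{Die96,BDP08}]\label{lem:hash}
\leavevmode
\begin{enumerate}
\item[(a)] For all $s$ and all integers $x,y$, we have $h_s(x+y)-h_s(x)-h_s(y)\in\{0,1\}$.
\item[(b)] If $d$ is an integer with $0<|d|<q$ and $s$ is uniform in $[qm]$, then $h_s(d)$ is uniform in $\Z_m$.
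\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds because $\lfloor\alpha+\beta\rfloor-\lfloor\alpha\rfloor-\lfloor\beta\rfloor\in\{0,1\}$ for all reals $\alpha,\beta$.

For~(b), cut $[qm]$ into $m$ intervals of length $q$. Then $h_s(d)$ is the index of the interval containing $sd\bmod qm$. This residue is uniform over the multiples of $g=\gcd(d,qm)$ in $[qm]$. Since $g$ is a power of two smaller than $q$, it divides $q$. So each interval contains exactly $q/g$ of these multiples.
\end{proof}

Applying~(a) twice gives, for all integers $a,b,c$,
\begin{equation}\label{eq:three}
h_s(c)-h_s(a)-h_s(b)\;\in\;h_s(c-a-b)+\{0,1,2\}.
\end{equation}

\section{Algorithm for known $C$}\label{sec:known}

The main theorem of~\cite{KPS25} is the following statement with $\log n$ in place of $\sqrt{\log n}$.

\begin{theorem}\label{thm:known}
Sets $A,B,C\subseteq[n^{O(1)}]$ of size $n$ can be preprocessed by a Las Vegas algorithm, in expected time $O(n^2)$ and worst-case space $O(n^{1.5}\sqrt{\log n})$, to support the following query in worst-case time $O(n^{1.5}\sqrt{\log n})$: given $A'\subseteq A$, $B'\subseteq B$, $C'\subseteq C$, report for every $c\in C'$ whether $c\in A'+B'$.
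\end{theorem}

\paragraph{Preprocessing.}
Let $q$ be the least power of two exceeding both $\max A+\max B$ and $\max C$. Let $m$ be the least power of two with $m\geqslant n^{1.5}/\sqrt{\log n}$. Draw $s\in[qm]$ uniformly and write $h=h_s$.

The \emph{bucket of a pair} $(a,b)$ is $h(a)+h(b)$. The two \emph{buckets of a target} $c$ are $h(c)$ and $h(c)-1$. By Lemma~\ref{lem:hash}(a), every pair with sum $c$ lies in a bucket of $c$. Call $(a,b,c)$ a \emph{false positive} if $(a,b)$ lies in a bucket of $c$ although $a+b\neq c$. By~\eqref{eq:three}, this forces $h(c-a-b)\in\{-2,-1,0,1\}$. Hence Lemma~\ref{lem:hash}(b) gives
\begin{equation}\label{eq:prob}
\Pr[(a,b,c)\text{ is a false positive}]\leqslant 4/m ,
\end{equation}
and the set $F$ of false positives in $A\times B\times C$ satisfies $\E|F|\leqslant 4n^3/m$.

The data structure consists of $s$ and $F$. To compute $F$, keep a list for each bucket and write every $c\in C$ on the lists of its two buckets. For each $(a,b)\in A\times B$, read the list of its bucket and output $(a,b,c)$ for every entry $c\neq a+b$. Each pair skips at most one entry, so this takes time $O(m+n^2+|F|)$.

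If the output grows beyond $8n^3/m$ triples, discard it and draw a new $s$. An attempt then uses time $O(n^2)$ and space $O(m+n^3/m)=O(n^{1.5}\sqrt{\log n})$. By Markov's inequality it succeeds with probability at least $1/2$.

\paragraph{Query.}
Let $v_i$ be the number of pairs of $A'\times B'$ in bucket $i$. The array $v$ is the convolution of the histograms of $h$ on $A'$ and on $B'$, so Lemma~\ref{lem:fft} computes it. The buckets of $c$ contain all pairs with sum $c$, and every other pair in them forms a false positive with $c$. Therefore
\begin{equation}\label{eq:count}
\#\{(a,b)\in A'\times B':a+b=c\}
= v_{h(c)}+v_{h(c)-1}-\#\{(a,b)\in A'\times B':(a,b,c)\in F\}.
\end{equation}
One pass over $F$ evaluates the last term for all $c\in C'$, and we report those $c$ whose count is positive. The time is $O(n\log n+m\log m+n^3/m)=O(n^{1.5}\sqrt{\log n})$.\qed

\paragraph{Remarks.}
A random prime of size about $m$ gives only $O(\log n/m)$ in place of~\eqref{eq:prob}. Removing this logarithm and rebalancing $m$ accounts for the factor $\sqrt{\log n}$ that we gain.

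\section{Randomized algorithm for unknown $C$}\label{sec:unknown}

Without $C$, the set $F$ cannot be prepared. However, the bucket of a pair does not depend on $C$. So we can store the buckets and, as in~\cite{KPS25}, find the false positives when the targets arrive.

\begin{theorem}\label{thm:unknown}
Sets $A,B\subseteq[n^{O(1)}]$ of size $n$ can be preprocessed by a randomized algorithm in time $O(n^2)$ to support the following query: given $A'\subseteq A$, $B'\subseteq B$ and an arbitrary set $C'$ of $n$ integers, report for every $c\in C'$ whether $c\in A'+B'$. The answers are always correct, and every fixed query takes expected time $O(n^{1.5}\sqrt{\log n})$.
\end{theorem}

\paragraph{Preprocessing.}
Let $q$ be the least power of two exceeding $\max A+\max B$, and choose $m$ and a random $h$ as in Section~\ref{sec:known}. Radix sort the pairs of $A\times B$ by their sums, and distribute them into their buckets in this order. This takes time $O(n^2)$ and leaves every bucket sorted.

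\paragraph{Query.}
Compute $v$ as before. Targets outside $[q]$ get a negative answer. For any other $c\in C'$, scan each of its two buckets from the front while the sum is less than $c$, and from the back while the sum is greater than $c$. This finds exactly the pairs that form false positives with $c$, in time proportional to their number plus one. Then evaluate~\eqref{eq:count}. By~\eqref{eq:prob}, a target has at most $4n^2/m$ false positives in expectation, so the expected query time is again $O(n\log n+m\log m+n^3/m)$.\qed

\section{Deterministic algorithm for unknown $C$}\label{sec:det}

There are too many multipliers $s$ to try them all. We therefore cut the numbers into a constant number of short digits, and give each digit its own multiplier, which comes from a much smaller range. From~\cite{KPS25} we take the idea of using $O(\log n)$ hash functions, each serving half of the targets that remain.

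\begin{theorem}\label{thm:det}
The queries of Theorem~\ref{thm:unknown} can be answered deterministically in time $O(n^{1.5}\log n)$, after deterministic preprocessing in time $O(n^2\log n)$.
\end{theorem}

\paragraph{Digits.}
We pass to vectors in the standard way, by guessing carries (see, e.g.,~\cite{ALW14}). Let $K$ and $m$ be the least powers of two with $K\geqslant n^{0.2}$ and $m\geqslant n^{1.5}/\log n$, and put $q=2K$. Replace every element of $A$ and $B$ by its vector of $k=O(1)$ base-$K$ digits. From now on sums are coordinatewise, so $A+B\subseteq[q]^k$.

Call $z\in[q]^k$ a \emph{representation} of the integer $\sum_{j=1}^k z_jK^{j-1}$. An integer $c$ has at most $2^k$ representations, and they can be listed in constant time, because $c$ and $z_1,\dots,z_{j-1}$ determine $z_j$ modulo $K$. Two input numbers add up to $c$ exactly when their vectors add up to a representation of $c$. It thus suffices to answer queries with $O(n)$ targets from $[q]^k$.

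For $s_1,\dots,s_k\in[qm]$ put
\[
H(x):=h_{s_1}(x_1)+\dots+h_{s_k}(x_k)\in\Z_m .
\]
The bucket of a pair $(a,b)$ is now $H(a)+H(b)$, and the buckets of a target $z$ form the set $H(z)-\{0,\dots,k\}$. By Lemma~\ref{lem:hash}(a), they contain all pairs with sum $z$. False positives are defined as before. Let $\lambda:=k(3k+1)n^2/m$. For any set of targets $Z$, Lemma~\ref{lem:select} below finds in time $O(|Z|+n^{1.9})$ a function $H$ with at most $\lambda|Z|$ false positives in $A\times B\times Z$.

\paragraph{Preprocessing.}
Sort the pairs lexicographically by their sums. This also gives a sorted list of $A+B$, with the number of pairs having each sum. Start with $Z=A+B$ and repeat the following round until $Z$ is empty.
\begin{enumerate}
\item Find $H$ for the current $Z$ by Lemma~\ref{lem:select}. Store all $n^2$ pairs in their buckets under $H$, in sorted order.
\item For each $z\in Z$, count its false positives: this is the total size of its buckets minus the number of pairs with sum $z$. If the count is at most $2\lambda$, assign $z$ to $H$ and delete it from $Z$.
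\end{enumerate}
A round takes time $O(n^2)$ and deletes at least half of $Z$. Hence there are $O(\log n)$ rounds.

\paragraph{Query.}
For each stored $H$, use Lemma~\ref{lem:fft} to count the pairs of $A'\times B'$ in every bucket. Look up each target $z$ in $A+B$ by binary search. If it is absent, the answer for $z$ is negative. Otherwise take the function assigned to $z$, add the counts of the buckets of $z$, and subtract the false positives whose pairs lie in $A'\times B'$. The two-sided scan of Section~\ref{sec:unknown} finds them in time $O(\lambda)$. As in~\eqref{eq:count}, the result is the number of pairs of $A'\times B'$ with sum $z$. The total time is $O(m\log^2 n+n\log n+n\lambda)=O(n^{1.5}\log n)$.

\paragraph{Finding the multipliers.}
The next lemma completes the proof of Theorem~\ref{thm:det}. Fixing the parameters of a hash function one after another is a familiar method in deterministic dictionaries~\cite{Ram96,Ruz09}, and evaluating candidates by FFT comes from~\cite{FKP24}.

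\begin{lemma}\label{lem:select}
Given $A,B\subseteq[K]^k$ of size $n$ and $Z\subseteq[q]^k$, a deterministic algorithm finds in time $O(|Z|+n^{1.9})$ multipliers $s_1,\dots,s_k$ for which $A\times B\times Z$ contains at most $\lambda|Z|$ false positives.
\end{lemma}

\begin{proof}
Let $I=\{-2k,\dots,k\}$, viewed as a subset of $\Z_m$. For a triple $(a,b,z)\in A\times B\times Z$, write
\[
d_j=z_j-a_j-b_j,\qquad
u_j=\sum_{i<j}\bigl(h_{s_i}(z_i)-h_{s_i}(a_i)-h_{s_i}(b_i)\bigr).
\]
Note that $|d_j|<q$, and that $u_j$ depends on no multiplier other than $s_1,\dots,s_{j-1}$. We choose the multipliers in order. In step $j$, say that the triple \emph{objects} to $s\in[qm]$ if
\[
d_j\neq0\quad\text{and}\quad u_j+h_s(d_j)\in I .
\]
Let $s_j$ be a value with the fewest objections. By Lemma~\ref{lem:hash}(b), a triple objects to at most a $(3k+1)/m$ fraction of all values. So $s_j$ receives at most $(3k+1)n^2|Z|/m$ objections, and the $k$ chosen values together receive at most $\lambda|Z|$.

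Every false positive is among the objectors. Indeed, let $j$ be its last coordinate with $d_j\neq0$. Applying~\eqref{eq:three} to coordinates $j,\dots,k$, and using $h_s(0)=0$, we get
\[
H(z)-H(a)-H(b)\;\in\;u_j+h_{s_j}(d_j)+\{0,\dots,2k\}.
\]
The left-hand side lies in $\{0,\dots,k\}$. Hence $u_j+h_{s_j}(d_j)\in I$, so the triple objects to $s_j$ in step~$j$.

It remains to count the objections in step $j$ quickly. Let $N(u,d)$ be the number of triples with $(u_j,d_j)=(u,d)$. Since $|d_j|<q$, we may identify $d_j$ with its residue modulo $2q$. Then
\[
(u_j,d_j)=\varphi(z)-\varphi(a)-\varphi(b),
\qquad\text{where}\quad
\varphi(x):=\Bigl(\sum_{i<j}h_{s_i}(x_i),\;x_j\Bigr)\in\Z_m\times\Z_{2q}.
\]
So $N$ is the convolution of the histograms of $\varphi$ on $Z$, of $-\varphi$ on $A$, and of $-\varphi$ on $B$. Lemma~\ref{lem:fft} yields it in time $O(n+|Z|+qm\log n)$. The number of objections to $s$ is
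\[
\sum_{0<|d|<q}\ \sum_{w\in I}N\bigl(w-h_s(d),\,d\bigr).
\]
Evaluating this sum for all $qm$ values of $s$ takes time $O(q^2m)=O(n^{1.9})$.
\end{proof}

\paragraph{Remarks.}
The proof of Lemma~\ref{lem:select} works for every power of two $m=O(n^{1.5})$. When $C$ is known, we can take $m$ from Section~\ref{sec:known} and apply the lemma once, to the $O(n)$ representations of the elements of $C$. The algorithm of that section, with up to $k+1$ buckets per target, then becomes deterministic. Its preprocessing time, query time, and stored size are unchanged, although the preprocessing now uses $O(qm)=O(n^{1.7})$ words of working memory.

\end{document}
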